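\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\dens}{dens}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Containing $\ell_1(\kappa)$ is not a Lipschitz invariant]{Containing $\ell_1(\kappa)$ is not a Lipschitz invariant for uncountable $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1989, G.~Godefroy characterized the Banach spaces containing $\ell_1$ by means of octahedral norms. Later, the spaces containing $\ell_1(\kappa)$, for an uncountable cardinal $\kappa$, were characterized through coverings by balls of equivalent norms. We show that this class nevertheless cannot be recognized from the Lipschitz structure, not even among Lebesgue spaces. Namely, $L_1([0,1]^\kappa)$, which does not contain $\ell_1(\omega_1)$, is Lipschitz isomorphic to the $\ell_1$-sum of $\kappa$ copies of itself. It follows that an $L_1$-space is $\kappa$-octahedral exactly when it is Lipschitz isomorphic to a space containing $\ell_1(\kappa^+)$. We also prove that every $\kappa$-octahedral Banach space contains bi-Lipschitz copies of $\ell_1(\kappa^+)$ with distortion arbitrarily close to one.
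\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Copies of $\ell_1$ in a Banach space can be detected by measuring distances, provided that the norm is well chosen. G.~Godefroy proved that a Banach space contains $\ell_1$ exactly when it has an equivalent octahedral norm (see \cite[Theorem~II.4]{G}). A version for uncountable cardinals was obtained by S.~Ciaci, J.~Langemets and A.~Lissitsin in terms of ball-coverings.

Let $\kappa$ be an infinite cardinal and $\alpha\in[-1,0)$. A Banach space $X$ \emph{fails the $\alpha$-BCP$_\kappa$} if its unit sphere is not covered by $\kappa$ open balls of the form $B(a,\|a\|-\alpha)$. It is \emph{$\kappa$-octahedral} if, given $\e>0$ and a subspace $Y$ of density at most $\kappa$, some unit vector $x$ satisfies
\[
\|y+tx\|\geq(1-\e)(\|y\|+|t|)\quad\text{for all $y\in Y$ and $t\in\R$.}
\]

\begin{theorem}[see {\cite[Theorem~3.1]{CLL}} and, for $\alpha=-1$, {\cite[Theorem~1.3]{AMR}}]\label{thm: CLL}
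Let $\kappa$ be an infinite cardinal and $\alpha\in[-1,0)$. A Banach space contains $\ell_1(\kappa^+)$ if and only if it fails the $\alpha$-BCP$_\kappa$ in some equivalent norm.
\end{theorem}

In \cite[Question~6.2]{CLL} it was asked whether $\kappa$-octahedrality already forces a copy of $\ell_1(\kappa^+)$.

Equivalent norms refer to the linear structure, so these results do not tell whether containing $\ell_1(\kappa)$ is a property of the underlying metric space. For $\kappa=\omega$ its invariance under Lipschitz isomorphisms is listed as unknown in \cite[Table~4]{GLZ}. It is not invariant under uniform homeomorphisms, by M.~Ribe's example of a reflexive space $X$ which is uniformly homeomorphic to $X\oplus L_1[0,1]$ (see \cite{R} and \cite[Chapter~10]{BL}).

The first Lipschitz isomorphic Banach spaces which are not linearly isomorphic were found by I.~Aharoni and J.~Lindenstrauss in \cite{AL}, and many more by G.~Godefroy and N.~Kalton in \cite{GK}. These nonseparable pairs have the form $X$ and $Y\oplus X/Y$, and such a pair cannot differ as to containing $\ell_1(\omega_1)$ (see Section~\ref{sec: questions}). Separable pairs have been constructed only recently (see \cite{O1}, \cite{O2} and \cite{T}). In particular, containing $c_0$ is not a Lipschitz invariant by \cite{O2}. The method of \cite{O1} uses Lipschitz-free spaces, and produces copies of $\ell_1$ on both sides.

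We settle the problem for all uncountable cardinals, and the counterexamples are classical spaces. The countable case is not solved here.

\begin{theorem*}
For every infinite cardinal $\kappa$, the space $L_1([0,1]^\kappa)$ is Lipschitz isomorphic to $L_1([0,1]^\kappa)\oplus_1\ell_1(\kappa)$ and to the $\ell_1$-sum of $\kappa$ copies of $L_1([0,1]^\kappa)$. In particular, for uncountable $\kappa$, containing $\ell_1(\kappa)$ is not preserved by Lipschitz isomorphisms.
\end{theorem*}

Thus the Lipschitz structure of $L_1(\mu)$ does not even detect whether $\mu$ is $\sigma$-finite. We know of no earlier example of two $L_1$-spaces which are Lipschitz isomorphic but not linearly isomorphic.

Two ideas in the proof come from earlier work. Letting a linear isomorphism vary slowly with the scale goes back to M.~Ribe \cite{R}; see also D.~J.~Ives and D.~Preiss \cite{IP} for Lipschitz isomorphisms of $\ell_2$ whose derivative at a point is not onto. Transferring a bi-Lipschitz map $H$ to another space by lifting only $H-\Id$ is the triangular change of variables of \cite[Section~3]{O1}. We add two ingredients. The first is a shift which is insensitive to the coordinates lying below certain thresholds. The second is a system of \emph{nonlinear} coordinates on $L_1([0,1]^\kappa)$, where suitable linear ones do not exist.

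The paper is arranged as follows. The shift is constructed in Section~\ref{sec: preliminaries}, and the main result is proved in Section~\ref{sec: main} (see Theorem~\ref{thm: main}). In Section~\ref{sec: sums} we pass to arbitrary $L_1$-spaces and to $\ell_1$-sums of the spaces $\ell_p(\kappa)$. Section~\ref{sec: octahedral} deals with $\kappa$-octahedrality. Although \cite[Question~6.2]{CLL} has a negative answer for linear copies, it has a positive one for almost isometric bi-Lipschitz copies (see Theorem~\ref{thm: embedding}). For $L_1$-spaces it has a positive answer up to a Lipschitz isomorphism of the whole space (see Theorem~\ref{thm: L1 octahedral}). Section~\ref{sec: questions} lists what remains open.

Our notation is standard, and all Banach spaces are real. We write $B_X$, $S_X$ and $\dens(X)$ for the closed unit ball, the unit sphere and the density of $X$. Unless stated otherwise, ``contains'' means ``has a subspace linearly isomorphic to''. A \emph{Lipschitz isomorphism} is a Lipschitz bijection with Lipschitz inverse. The \emph{distortion} of an injective map is the product of its Lipschitz constant and that of its inverse. We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

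For an infinite cardinal $\kappa$, we denote by $P$ the product Lebesgue measure on $[0,1]^\kappa$ and abbreviate $L(\kappa):=L_1([0,1]^\kappa)$. The $\ell_1$-sum of $\kappa$ copies of $X$ is $\ell_1(\kappa;X)$. Recall that $L(\kappa)$ is weakly compactly generated, and that such spaces do not contain $\ell_1(\omega_1)$ (see \cite[Chapter~13]{FHHMZ}).

\section{Preliminaries}\label{sec: preliminaries}

Throughout Sections~\ref{sec: preliminaries}--\ref{sec: sums} we fix
\[
\delta:=10^{-6},\qquad R:=e^{1/\delta},\qquad \tau_n:=(2R)^{-n},\qquad N_n:=\lceil 16/\tau_n\rceil,
\]
and the function $\varphi(s):=\min\{1,\delta\log^+s\}$ for $s\geq0$. Note that $\varphi(s)=0$ exactly when $s\leq1$, and $\varphi(s)=1$ exactly when $s\geq R$.

We identify $\ell_1$ with the set of those $a=(a_0,a_1,\dots)\in\ell_1(\N_0)$ for which $a_0=0$. For $m\in\N$ consider the seminorms
\[
T_m(a):=\Bigl(a_0^2+\sum_{n\geq m}a_n^2\Bigr)^{1/2}\quad\text{and}\quad [a]_m:=|a_0|+\sum_{n\geq m}|a_n|,
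\]
so that $T_m(a)\leq[a]_m$, and put $[a]_\infty:=|a_0|$. Let $m(a)$ be the least $m$ with $T_m(a)>\tau_m$, or $\infty$ if there is none.

\begin{lemma}\label{lem: shift}
There is a bijection $H\colon\ell_1(\N_0)\to\ell_1$ with $H(0)=0$ and $m(H(a))=m(a)$ for all $a$, such that the maps $D_+:=H-\Id$ and $D_-:=H^{-1}-\Id$ satisfy, on their domains,
\begin{itemize}
\item[$(a)$] $\|D_\pm(a)-D_\pm(a')\|_1\leq3[a-a']_{\min\{m(a),m(a')\}}$;
\item[$(b)$] $\|D_+(sa)-sD_+(a)\|_1\leq9\delta(1-s)[a]_{m(a)}$ for $s\in[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\geq1$ put $k=\lfloor t\rfloor$ and $\theta=\frac\pi2(t-k)$, and define a linear bijection $U_t\colon\ell_1(\N_0)\to\ell_1$ by
\[
(U_ta)_n:=\begin{cases}
a_n&\text{if }1\leq n<k,\\
a_0\cos\theta+a_k\sin\theta&\text{if }n=k,\\
a_0\sin\theta-a_k\cos\theta&\text{if }n=k+1,\\
-a_{n-1}&\text{if }n>k+1.
\end{cases}
\]
The formulas match at integer values of $t$, so $t\mapsto U_t$ and $t\mapsto U_t^{-1}$ are Lipschitz in the operator norm. We have $T_m(U_ta)=T_m(a)$ for $m\leq t$, and
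\begin{equation}\label{eq: U}
\|U_t^{\pm1}a-a\|_1\leq\tfrac52[a]_k,\qquad \Bigl\|\frac{d}{dt}U_t^{\pm1}a\Bigr\|_1\leq3T_k(a),
\end{equation}
the latter for $t\notin\N$. Consider the continuous function
\[
p(a):=\max_{m\in\N}2^{-m}\varphi\bigl(T_m(a)/\tau_m\bigr).
\]
If $p(a)=0$, then $m(a)=\infty$ and $a_0=0$, and we put $H(a):=a$. Otherwise we put
\[
t(a):=-\log_2p(a)\geq1\quad\text{and}\quad H(a):=U_{t(a)}a.
\]
In this case every index $m$ at which the maximum is attained satisfies $m(a)\leq m\leq t(a)$.

The terms with $m>t$ in the definition of $p$ are smaller than $2^{-t}$. Hence the equality $t(a)=t$ depends only on the numbers $T_m(a)$ with $m\leq t$, and so it is equivalent to $t(U_ta)=t$. Therefore $H$ is a bijection, $m(H(a))=m(a)$, and $H^{-1}(b)=U_{t(b)}^{-1}b$ whenever $p(b)>0$. The maps $D_\pm$ vanish where $p=0$. They are continuous: at the points where $p=0$ this follows from the first inequality in \eqref{eq: U}.

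Let $\sigma\mapsto a(\sigma)$ be an affine path with velocity $v$. On the open set $O$ where $p(a(\sigma))>0$, the function $t=t(a(\sigma))$ is locally Lipschitz. We claim that, almost everywhere on $O$,
\begin{equation}\label{eq: derivative}
\Bigl\|\frac{d}{d\sigma}D_\pm(a(\sigma))-(U_t^{\pm1}v-v)\Bigr\|_1\leq9\delta[v]_{m(a(\sigma))}.
\end{equation}
At almost every point where $t$ is an integer we have $t'=0$, and the left-hand side vanishes. So let $k<t<k+1$, write $a=a(\sigma)$, and let $m\leq k$ attain the maximum in $p(a)$. Almost everywhere, the derivative of $p$ along the path agrees with that of any term attaining the maximum. Since $p(a)>2^{-k-1}$, this gives
\[
|t'|\leq\frac{2^{-m}\delta\,T_m(v)}{T_m(a)\,p(a)\log2}\leq3\delta\,2^{k-m}\frac{T_m(v)}{T_m(a)}.
\]
Moreover, $T_k(a)\leq2^{m-k}T_m(a)$. This is trivial if $m=k$. If $m<k$, then $p(a)<2^{-k}$ yields
\[
T_k(a)<R\tau_k\leq2^{m-k}\tau_m<2^{m-k}T_m(a).
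\]
Thus $3T_k(a)|t'|\leq9\delta T_m(v)\leq9\delta[v]_{m(a)}$, and \eqref{eq: derivative} follows from \eqref{eq: U}.

$(a)$. By convexity of the seminorms $T_m$, on the segment joining $a$ and $a'$ the index $m(\cdot)$ is at least $\min\{m(a),m(a')\}$. By \eqref{eq: U} and \eqref{eq: derivative}, the required Lipschitz estimate holds on each component of $O$. It holds on the whole segment, because $D_\pm$ is continuous and vanishes off $O$.

$(b)$. Take $a(\sigma)=\sigma a$ for $0<\sigma\leq1$. By \eqref{eq: derivative}, the derivative of $D_+(\sigma a)/\sigma$ has norm at most $9\delta[a]_{m(a)}/\sigma$. Integrate over $[s,1]$, multiply by $s$, and use $s\log(1/s)\leq1-s$.
\end{proof}

We will apply $H$ to many sequences at once. Let $\Gamma$ be a set and $I:=\N\times\Gamma$. An \emph{array} is a real family $a=(a_{n,\gamma})_{n\in\N_0,\gamma\in\Gamma}$ whose columns $a^\gamma:=(a_{n,\gamma})_n$ belong to $\ell_1(\N_0)$ and whose row number $0$ belongs to $\ell_1(\Gamma)$. For $F\subset I$ put
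\[
\|a\|_F:=\sum_{\gamma\in\Gamma}|a_{0,\gamma}|+\sum_{i\in F}|a_i|,
\]
and define the \emph{active set} of $a$ by
\[
F(a):=\{(n,\gamma)\in I:n\geq m(a^\gamma)\}.
\]
The maps $H$ and $D_\pm$ act on arrays column by column. By Lemma~\ref{lem: shift}, we have $F(H(a))=F(a)$ and
\begin{align}
\|D_\pm(a)-D_\pm(a')\|_1&\leq3\|a-a'\|_{F(a)\cup F(a')},\label{eq: lip}\\
\|D_+(sa)-sD_+(a)\|_1&\leq9\delta(1-s)\|a\|_{F(a)}\quad\text{for }s\in[0,1].\label{eq: hom}
\end{align}
Notice also that $F(a)\subset F(a')$ whenever $|a|\leq|a'|$ entrywise.

\begin{definition}
A set $F\subset I$ is \emph{thin} if, for every $n\in\N$, it has at most $N_n$ elements in row $n$.
\end{definition}

\begin{lemma}\label{lem: thin}
Let $a$ be an array such that $\|a\|_F\leq4$ for all thin sets $F$. Then $F(a)$ has at most $N_n/2$ elements in row $n$ for every $n$. In particular, the union of the active sets of two such arrays is thin.
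\end{lemma}

\begin{proof}
Let $G$ be a subset of $G_m:=\{\gamma:T_m(a^\gamma)>\tau_m\}$ with $|G|\leq N_m$. The set $\{n:n\geq m\}\times G$ is thin, so $|G|\tau_m\leq\sum_{\gamma\in G}[a^\gamma]_m\leq4$. As $N_m>4/\tau_m$, it follows that $|G_m|\leq4/\tau_m$. Hence $F(a)$ has at most $\sum_{m\leq n}4/\tau_m\leq8/\tau_n$ elements in row $n$.
\end{proof}

\section{Lipschitz absorption of $\ell_1(\kappa)$}\label{sec: main}

The following is the precise form of our main result.

\begin{theorem}\label{thm: main}
Let $\kappa$ be an infinite cardinal. Then each of the spaces $L(\kappa)\oplus_1\ell_1(\kappa)$ and $\ell_1(\kappa;L(\kappa))$ admits a positively homogeneous bijection $\Theta$ onto $L(\kappa)$ such that
\begin{equation}\label{eq: theta}
\tfrac19\|x-x'\|\leq\|\Theta(x)-\Theta(x')\|\leq11\|x-x'\|\quad\text{for all }x,x'.
\end{equation}
\end{theorem}

It will be deduced from Propositions~\ref{prop: criterion} and~\ref{prop: coordinates}, which rely on the next notion.

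\begin{definition}\label{def: coordinates}
Let $X$ be a Banach space and $E:=X\oplus_1\ell_1(\Gamma)$. A \emph{system of $\Gamma$-coordinates} on $X$ consists of a linear operator $S\colon\ell_1(I)\to X$ with $\|S\|\leq1$ and a map assigning to each $x=(z,u)\in B_E$ an array $a(x)$ whose row number $0$ is $u$. We require that $a(0)=0$ and that the following hold for all $x=(z,u)$ and $x'=(z',u')$ in $B_E$, where $F_{x,x'}:=F(a(x))\cup F(a(x'))$.
\begin{itemize}
\item[(C1)] $\|a(x)\|_F\leq3$ for every thin set $F$.
\item[(C2)] Let $c\in\ell_1(I)$ and let $F$ be thin. If $F=F_{x,x'}$ or $z-z'=Sc$, then
\[
\sum_{i\in F}|a_i(x)-a_i(x')-c_i|\leq2\|z-z'-Sc\|+\delta\bigl(\|c\|_1+\|x-x'\|\bigr).
\]
\item[(C3)] $\|a(sx)-sa(x)\|_{F_{sx,x}}\leq2\delta(1-s)$ for $s\in[0,1]$.
\end{itemize}
\end{definition}

By (C1) and Lemma~\ref{lem: thin}, the sets $F_{x,x'}$ are thin.

\begin{proposition}\label{prop: criterion}
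If a Banach space $X$ has a system of $\Gamma$-coordinates, then there is a positively homogeneous bijection $\Theta\colon X\oplus_1\ell_1(\Gamma)\to X$ satisfying \eqref{eq: theta}.
\end{proposition}

\begin{proof}
We write the elements of $\ell_1(\N_0\times\Gamma)$ as $w=(u,c)$, where $u\in\ell_1(\Gamma)$ is row number $0$ and $c\in\ell_1(I)$. Condition (C2) with $c=0$ gives
\begin{equation}\label{eq: a lip}
\|a(x)-a(x')\|_{F_{x,x'}}\leq3\|x-x'\|.
\end{equation}
By \eqref{eq: lip}, the formula $w(x):=-D_+(a(x))$ therefore defines a $9$-Lipschitz map from $B_E$ to $\ell_1(\N_0\times\Gamma)$ with $w(0)=0$. For $x=(z,u)$ it has the form $w(x)=(u,c(x))$. Define
\[
\Phi\colon B_E\to X,\qquad \Phi(x):=z-Sc(x).
\]
This map is $10$-Lipschitz and $\Phi(0)=0$.

\emph{Step 1: $\Phi$ satisfies a lower estimate.} Fix $x,x'\in B_E$ and use $\Delta$ for the difference of the values of a quantity at $x$ and at $x'$. The array $b(x):=H(a(x))=a(x)-w(x)$ has the same active set as $a(x)$, its row number $0$ vanishes, and $w(x)=D_-(b(x))$. By \eqref{eq: lip} and (C2),
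\[
\|\Delta w\|_1\leq3\sum_{i\in F_{x,x'}}|\Delta a_i-\Delta c_i|\leq6\|\Delta\Phi\|+3\delta\bigl(\|\Delta w\|_1+\|\Delta x\|\bigr).
\]
Since $\|\Delta x\|\leq\|\Delta\Phi\|+\|\Delta w\|_1$, we get $\|\Delta w\|_1\leq7\|\Delta\Phi\|$. Hence
\begin{equation}\label{eq: phi}
\tfrac18\|x-x'\|\leq\|\Phi(x)-\Phi(x')\|\leq10\|x-x'\|.
\end{equation}

\emph{Step 2: the range of $\Phi$ contains $\frac1{20}B_X$.} Let $\|y\|\leq1/20$. For $w=(u,c)$ with $\|w\|_1\leq1/2$ put
\[
x_w:=(y+Sc,u)\in B_E\quad\text{and}\quad b_w:=a(x_w)-w.
\]
Row number $0$ of $b_w$ vanishes, and $\|b_w\|_F\leq4$ for all thin $F$. Thus $F(b_w)\cup F(b_{w'})$ is thin by Lemma~\ref{lem: thin}. Now \eqref{eq: lip} and the second case of (C2) give
\[
\|D_-(b_w)-D_-(b_{w'})\|_1\leq6\delta\|w-w'\|_1.
\]
Also, $\|D_-(b_0)\|_1\leq9\|y\|\leq9/20$ by \eqref{eq: lip} and \eqref{eq: a lip}. So $w\mapsto D_-(b_w)$ is a strict contraction of the closed ball of radius $1/2$ into itself. Its fixed point $w$ satisfies $H^{-1}(b_w)=b_w+w=a(x_w)$. This means that $w(x_w)=w$, and therefore $\Phi(x_w)=y$.

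\emph{Step 3: homogeneous extension.} Let $x\in B_E$ and $s\in[0,1]$. As $F(sa(x))\subset F(a(x))$, it follows from \eqref{eq: lip}, \eqref{eq: hom}, (C1) and (C3) that
\begin{align*}
\|\Phi(sx)-s\Phi(x)\|&\leq\|D_+(a(sx))-D_+(sa(x))\|_1\\
&\qquad+\|D_+(sa(x))-sD_+(a(x))\|_1\leq33\delta(1-s).
\end{align*}
Put $\rho:=1/200$, and let $\Theta\colon E\to X$ be the positively homogeneous map which agrees with $\Phi$ on $\rho S_E$. It suffices to check \eqref{eq: theta} when $\|x\|=\rho$ and $\|x'\|=s\rho$ with $s\leq1$. In this case $\Theta(x)=\Phi(x)$ and
\[
\|\Theta(x')-\Phi(x')\|\leq33\delta(1-s)\leq\frac{33\delta}{\rho}\|x-x'\|\leq\frac1{100}\|x-x'\|,
\]
so \eqref{eq: theta} follows from \eqref{eq: phi}.

Finally, let $y\in S_X$. By Steps 1 and 2, $\sigma\mapsto\Phi^{-1}(\sigma y)$, $0\leq\sigma\leq1/20$, is a continuous path from $0$ to a point of norm at least $\rho$. It meets $\rho S_E$, so the range of $\Theta$ contains a positive multiple of $y$. Hence $\Theta$ is onto.
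\end{proof}

On $L(\kappa)$ it is natural to take as coordinates the integrals over small independent sets. However, among uncountably many sets of positive probability one always finds arbitrarily many that overlap, and a function concentrated on the overlap violates (C2). We will remove the overlaps between those sets which are active at the given point. A truncation makes the Lipschitz cost of this removal negligible.

\begin{proposition}\label{prop: coordinates}
For every infinite cardinal $\kappa$, the space $L(\kappa)$ has a system of $\kappa$-coordinates.
\end{proposition}

\begin{proof}
Let $\Gamma:=\kappa$. Choose a decreasing sequence of numbers $\e_n>0$ such that
\[
\eta:=R\sum_{m=1}^\infty\frac{mN_m^2\sqrt{\e_m}}{\tau_m}\leq\frac{\delta}{10},
\]
and put $M_n:=\e_n^{-3/2}$. Then $\sum_mN_m\e_m\leq\eta$ and $\sqrt{\e_n}\leq\eta$. Since $M_n\e_n\leq\e_m^{-1/2}$ for $n\leq m$, we also have
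\begin{equation}\label{eq: eta}
\sum_{n=1}^\infty N_nRM_n\e_n\sum_{m\geq n}\frac{N_m\e_m}{\tau_m}\leq\eta.
\end{equation}

Take pairwise disjoint intervals $J_n\subset[0,1]$ of length $\e_n$ and set
\[
A_{n,\gamma}:=\{\xi\in[0,1]^\kappa:\xi_\gamma\in J_n\},\qquad Sc:=\sum_{(n,\gamma)\in I}c_{n,\gamma}\,\e_n^{-1}\one_{A_{n,\gamma}}.
\]
Two distinct sets $A_i$ and $A_j$ are disjoint or independent, so $P(A_i\cap A_j)\leq P(A_i)P(A_j)$. From now on $n$ denotes the row of the index $i$, and $j\succ i$ means that $j\neq i$ and that $j$ lies in a row $m\geq n$. For a thin set $F$ and $i\in I$ put
\[
A_i^F:=A_i\setminus\bigcup\{A_j:j\in F,\ j\succ i\}.
\]
The sets $A_i^F$ with $i\in F$ are pairwise disjoint, and
\begin{equation}\label{eq: overlap}
P(A_i\setminus A_i^F)\leq\e_n\sum_{m\geq n}N_m\e_m\leq\eta\e_n.
\end{equation}

Define the truncations
\[
h_n(t):=\int_0^t\bigl(1-\varphi(|v|/M_n)\bigr)\,dv\qquad(t\in\R).
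\]
They are nondecreasing and $1$-Lipschitz, $h_n(t)=t$ for $|t|\leq M_n$, and $|h_n|\leq RM_n$. Since $|\varphi(sv)-\varphi(v)|\leq\delta\log(1/s)$ for $0<s\leq1$, a change of variables gives
\begin{equation}\label{eq: h}
|h_n(st)-sh_n(t)|\leq\delta(1-s)|t|\quad\text{for }s\in[0,1].
\end{equation}

\emph{Step 1: definition of the coordinates.} For $x=(z,u)\in B_E$ let $r(x)$ be the array whose row number $0$ is $u$ and whose other entries are
\[
r_i(x):=\int_{A_i}|h_n(z)|\,dP.
\]
The sets in one column are disjoint, so each map $x\mapsto r(x)^\gamma$ is $1$-Lipschitz into $\ell_1(\N_0)$. If $F$ is thin, then \eqref{eq: eta} and \eqref{eq: overlap} give
\[
\|r(x)\|_F\leq\|u\|_1+\|z\|+\sum_{i\in F}RM_nP(A_i\setminus A_i^F)\leq1+\eta\leq2.
\]
By Lemma~\ref{lem: thin}, the set $F(2r(x))$ has at most $N_m/2$ elements in row $m$. For $j=(m,\gamma)\in I$ put
\[
\lambda_j(x):=\min\Bigl\{1,\ \max_{k\leq m}\Bigl(\frac{2T_k(r(x)^\gamma)}{\tau_k}-1\Bigr)^+\Bigr\}.
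\]
The function $\lambda_j$ is $(2/\tau_m)$-Lipschitz. Moreover, $\lambda_j(x)=0$ for $j\notin F(2r(x))$, and $\lambda_j(x)=1$ for $j\in F(r(x))$. Now define
\[
\chi_i(x):=\prod_{j\succ i}\bigl(1-\lambda_j(x)\one_{A_j}\bigr)\quad\text{and}\quad a_i(x):=\int_{A_i}h_n(z)\chi_i(x)\,dP.
\]
Only countably many factors differ from $1$, so $\chi_i(x)$ is a measurable function with values in $[0,1]$. Clearly $a(0)=0$ and $|a_i(x)|\leq r_i(x)$. This proves (C1) and shows that
\begin{equation}\label{eq: lambda one}
\lambda_j(x)=1\quad\text{for all }j\in F(a(x)).
\end{equation}

\emph{Step 2: the cost of removing the overlaps.} Fix $x,x'\in B_E$ and a thin set $F$, and put
\[
d_i:=\sum_{j\succ i}|\lambda_j(x)-\lambda_j(x')|\one_{A_j}.
\]
Then $|\chi_i(x)-\chi_i(x')|\leq d_i$. At most $N_m$ indices $j$ in row $m$ contribute to $d_i$, so \eqref{eq: eta} yields
\begin{equation}\label{eq: d}
\sum_{i\in F}RM_n\int_{A_i}d_i\,dP\leq2\eta\|x-x'\|.
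\end{equation}
Furthermore,
\begin{equation}\label{eq: chi}
\chi_i(x)\leq d_i\ \text{ on }A_i\setminus A_i^F,\quad\text{provided that }F=F_{x,x'}.
\end{equation}
Indeed, each point of this set lies in some $A_j$ with $j\in F$ and $j\succ i$. By \eqref{eq: lambda one}, one of the numbers $\lambda_j(x)$, $\lambda_j(x')$ equals $1$. So at that point $\chi_i(x)\leq1-\lambda_j(x)\leq|\lambda_j(x)-\lambda_j(x')|$.

\emph{Step 3: proof of \textup{(C2)}.} Let $c\in\ell_1(I)$ and $y:=z-z'-Sc$. Write $Sc=c_i\e_n^{-1}\one_{A_i}+f_i$. Then $\int_{A_i}|f_i|\,dP\leq\e_n\|c\|_1$, and hence
\begin{equation}\label{eq: f}
\sum_{i\in F}\int_{A_i}|f_i|\,dP\leq\eta\|c\|_1.
\end{equation}
With $g_n:=h_n(z)-h_n(z')$ we have $a_i(x)-a_i(x')=V_i+V_i'+V_i''$, where
\begin{gather*}
V_i:=\int_{A_i^F}g_n\chi_i(x)\,dP,\qquad V_i':=\int_{A_i\setminus A_i^F}g_n\chi_i(x)\,dP,\\
V_i'':=\int_{A_i}h_n(z')\bigl(\chi_i(x)-\chi_i(x')\bigr)\,dP.
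\end{gather*}
By \eqref{eq: d}, $\sum_{i\in F}|V_i''|\leq2\eta\|x-x'\|$.

For $V_i'$ we distinguish the two cases of (C2). If $F=F_{x,x'}$, then $|g_n|\leq2RM_n$ together with \eqref{eq: d} and \eqref{eq: chi} gives $\sum_{i\in F}|V_i'|\leq4\eta\|x-x'\|$. If $y=0$, then $|g_n|\leq|Sc|$ together with \eqref{eq: overlap} and \eqref{eq: f} gives $\sum_{i\in F}|V_i'|\leq2\eta\|c\|_1$.

To estimate $V_i$, write $g_n=\theta_n\cdot(z-z')$, where $\theta_n$ is measurable, $0\leq\theta_n\leq1$, and $\theta_n=1$ wherever $|z|,|z'|\leq M_n$. With $\psi_i:=\one_{A_i^F}\theta_n\chi_i(x)$ we obtain
\[
V_i-c_i=\int\psi_iy\,dP+\int\psi_if_i\,dP-\frac{c_i}{\e_n}\int_{A_i}(1-\psi_i)\,dP.
\]
Apply \eqref{eq: overlap} to $F$ and to $F(2r(x))$, and Markov's inequality to $z$ and $z'$. This shows that the part of $A_i$ on which $\psi_i\neq1$ has measure at most $2\eta\e_n+2/M_n\leq4\eta\e_n$. The functions $\psi_i$ with $i\in F$ have disjoint supports, so by \eqref{eq: f}
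\[
\sum_{i\in F}|V_i-c_i|\leq\|y\|+5\eta\|c\|_1.
\]
In both cases the sum in (C2) is at most $\|y\|+7\eta\|c\|_1+6\eta\|x-x'\|$, as required.

\emph{Step 4: proof of \textup{(C3)}.} We use Step 2 for the pair $sx,x$ and $F=F_{sx,x}$. With $g_n:=h_n(sz)-sh_n(z)$,
\[
a_i(sx)-sa_i(x)=\int_{A_i}g_n\chi_i(sx)\,dP+s\int_{A_i}h_n(z)\bigl(\chi_i(sx)-\chi_i(x)\bigr)\,dP.
\]
Sum the absolute values over $i\in F$. By \eqref{eq: h}, the parts of the first integrals over the disjoint sets $A_i^F$ contribute at most $\delta(1-s)$. By \eqref{eq: d} and \eqref{eq: chi}, the parts over $A_i\setminus A_i^F$ contribute at most $4\eta(1-s)$, and the second integrals at most $2\eta(1-s)$. Row number $0$ of $a(sx)-sa(x)$ vanishes, so (C3) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
For $E:=L(\kappa)\oplus_1\ell_1(\kappa)$ the map $\Theta$ is given by Propositions~\ref{prop: criterion} and~\ref{prop: coordinates}. Then $f\mapsto\Theta\circ f$ is a positively homogeneous bijection between the Bochner spaces $L_1(P;E)$ and $L_1(P;L(\kappa))$, and it again satisfies \eqref{eq: theta}. It remains to note the linear isometries
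\[
L_1(P;L(\kappa))\cong L(\kappa),\qquad L_1(P;E)\cong L(\kappa)\oplus_1\ell_1(\kappa;L(\kappa))\cong\ell_1(\kappa;L(\kappa)).\qedhere
\]
\end{proof}

\section{Lipschitz isomorphisms of direct sums}\label{sec: sums}

By Maharam's theorem (see \cite{L}), every space $L_1(\mu)$ is linearly isometric to
\begin{equation}\label{eq: Maharam}
\ell_1(\Gamma_0)\oplus_1\Bigl(\bigoplus_{j\in J}L(\kappa_j)\Bigr)_{\ell_1}
\end{equation}
for some sets $\Gamma_0$, $J$ and infinite cardinals $\kappa_j$. If the space is infinite-dimensional, then its density is $|\Gamma_0|+\sum_j\kappa_j$.

\begin{corollary}\label{cor: all L1}
Let $X$ be an infinite-dimensional $L_1$-space of density $\kappa$.
\begin{itemize}
\item[$(a)$] $X$ is Lipschitz isomorphic to $X\oplus_1\ell_1(\kappa)$.
\item[$(b)$] If $X$ has a complemented subspace isomorphic to $L(\kappa)$, then $X$ is Lipschitz isomorphic to $L(\kappa)$.
\end{itemize}
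\end{corollary}

\begin{proof}
$(a)$. The constants in Theorem~\ref{thm: main} are absolute and $\Theta(0)=0$, so the theorem can be applied to all the summands $L(\kappa_j)$ in \eqref{eq: Maharam} at once. This replaces $\ell_1(\Gamma_0)$ by $\ell_1(\kappa)\cong\ell_1(\Gamma_0)\oplus_1\ell_1(\kappa)$.

$(b)$. Since $L(\kappa)$ is isomorphic to its square, $X$ is isomorphic to $X\oplus L(\kappa)$. Hence it is Lipschitz isomorphic to $X\oplus W$, where $W:=\ell_1(\kappa;L(\kappa))$. By \eqref{eq: Maharam}, $X$ is isomorphic to a complemented subspace of $W$. As $W\cong\ell_1(\N;W)$, Pe\l czy\'nski's decomposition method shows that $X\oplus W$ is isomorphic to $W$, which is Lipschitz isomorphic to $L(\kappa)$.
\end{proof}

For instance, the spaces $L(\kappa)\oplus_1\ell_1(\lambda)$ with $\omega\leq\lambda\leq\kappa$ are all Lipschitz isomorphic. No two of them are linearly isomorphic, because $\lambda$ is the least infinite cardinal such that the space is generated by $\lambda$ weakly compact sets. So one Lipschitz class can hold arbitrarily many isomorphism types of $L_1$-spaces.

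Proposition~\ref{prop: criterion} also gives counterexamples which are dual spaces with the Radon--Nikod\'ym property and an unconditional basis. Here the coordinates can be taken linear.

\begin{proposition}\label{prop: lp}
Let $\kappa$ be an infinite cardinal, let $(p_k)\subset(1,\infty)$ satisfy $\inf_kp_k=1$, and put $X:=\bigl(\bigoplus_k\ell_{p_k}(\kappa)\bigr)_{\ell_1}$. Then $X$ does not contain $\ell_1(\omega_1)$, but it is Lipschitz isomorphic to $X\oplus_1\ell_1(\kappa)$.
\end{proposition}

\begin{proof}
A countable sum of reflexive spaces is weakly compactly generated, which gives the first claim. Choose $k_1<k_2<\cdots$ with $N_n^{1-1/p_{k_n}}\leq2$. Let $S$ send the unit vector with index $(n,\gamma)$ to the $\gamma$-th unit vector of the summand $\ell_{p_{k_n}}(\kappa)$, and let $a_{n,\gamma}(z,u)$ be the corresponding coordinate of $z$. These coordinates are linear and $a_i(Sc,u)=c_i$ for $i\in I$. By H\"older's inequality, $\sum_{i\in F}|a_i(z,u)|\leq2\|z\|$ for every thin set $F$. Thus (C1)--(C3) hold, and Proposition~\ref{prop: criterion} applies.
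\end{proof}

\section{Copies of $\ell_1(\kappa^+)$ and $\kappa$-octahedral spaces}\label{sec: octahedral}

The $\kappa$-octahedral space constructed in \cite[Theorem~5.13]{CLL} is the space of Proposition~\ref{prop: lp} with $\kappa^+$ in place of $\kappa$. So it has no linear copy of $\ell_1(\kappa^+)$, but acquires one after a Lipschitz isomorphism. For $L_1$-spaces this behaviour characterizes $\kappa$-octahedrality.

\begin{theorem}\label{thm: L1 octahedral}
Let $X$ be an $L_1$-space and $\kappa$ an infinite cardinal. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $X$ is $\kappa$-octahedral.
\item[$(ii)$] $\dens(X)>\kappa$.
\item[$(iii)$] $X$ is Lipschitz isomorphic to a space failing the $(-1)$-BCP$_\kappa$.
\item[$(iv)$] $X$ is Lipschitz isomorphic to a space containing $\ell_1(\kappa^+)$.
\end{itemize}
\end{theorem}

\begin{proof}
Both $(i)$ and $(iv)$ clearly imply $(ii)$. The implication $(ii)\implies(iv)$ is given by Corollary~\ref{cor: all L1}(a), and $(iii)\iff(iv)$ by Theorem~\ref{thm: CLL}.

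$(ii)\implies(i)$. Represent $X$ as in \eqref{eq: Maharam}, regarding each atom as a summand. Let $Y\subset X$ have density at most $\kappa$ and let $\e\in(0,1)$. If there are more than $\kappa$ summands, then $Y$ vanishes on one of them, and any unit vector in it will do. Otherwise some $\kappa_j$ exceeds $\kappa$. The components of the elements of $Y$ in $L(\kappa_j)$ depend on at most $\kappa$ coordinates altogether. Take a set $A\subset[0,1]^{\kappa_j}$ of measure $\e/2$ which depends only on one of the remaining coordinates, and put $x:=\one_A/P(A)$. For $y\in Y$ and $t\in\R$, independence gives
\[
\|y+tx\|\geq\|y\|+|t|-2\int_A|y|\,dP\geq(1-\e)\|y\|+|t|.\qedhere
\]
\end{proof}

\begin{example}
By Theorem~\ref{thm: CLL}, the space $L(\kappa^+)$ has the $\alpha$-BCP$_\omega$ for all $\alpha\in[-1,0)$ in every equivalent norm. Yet it is Lipschitz isomorphic to $\ell_1(\kappa^+;L(\kappa^+))$, whose natural norm fails the $(-1)$-BCP$_\kappa$. So the equivalent norms in Theorem~\ref{thm: CLL} cannot be replaced by Lipschitz isomorphic spaces.
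\end{example}

If surjectivity is not required, then no assumption beyond $\kappa$-octahedrality is needed.

\begin{theorem}\label{thm: embedding}
Let $\kappa$ be an infinite cardinal, $X$ a $\kappa$-octahedral Banach space and $\e>0$. Then $\ell_1(\kappa^+)$ admits a bi-Lipschitz embedding into $X$ with distortion at most $1+\e$.
\end{theorem}

\begin{proof}
Fix $\eta\in(0,1)$ with $(1+4\eta)/(1-\eta)\leq1+\e$. For $n\in\N_0$ put $K_n:=2\lceil e^{(n+1)/\eta}\rceil$, and choose $\e_n\in(0,1)$ with $\prod_n(1-\e_n)^{K_n}\geq1-\eta$. Well-order $\N_0\times\kappa^+$ in type $\kappa^+$. By recursion pick $x_{n,\gamma}\in S_X$ such that
\[
\|y+tx_{n,\gamma}\|\geq(1-\e_n)(\|y\|+|t|)
\]
for all $t\in\R$ and all $y$ in the span of the preceding vectors. Let $S\colon\ell_1(\N_0\times\kappa^+)\to X$ send the unit vectors to the vectors $x_{n,\gamma}$. Removing the last term of a finite sum repeatedly, and then passing to limits, we see that
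\begin{equation}\label{eq: sparse}
(1-\eta)\|c\|_1\leq\|Sc\|\leq\|c\|_1
\end{equation}
whenever $c$ has at most $K_n$ nonzero entries in row $n$ for every $n$.

The functions $\beta_n(s):=(1-|s-n|)^+$, $n\in\N_0$, add up to $1$ on $[0,\infty)$. For $u\in\ell_1(\kappa^+)$ put
\[
c(u)_{n,\gamma}:=u_\gamma\,\beta_n\Bigl(\eta\log\frac{\|u\|_1}{|u_\gamma|}\Bigr),
\]
with the value $0$ if $u_\gamma=0$. A nonzero entry in row $n$ requires $|u_\gamma|>e^{-(n+1)/\eta}\|u\|_1$. Hence \eqref{eq: sparse} applies to all differences $c(u)-c(u')$.

Since $\sum_nc(u)_{n,\gamma}=u_\gamma$, we have $\|c(u)-c(u')\|_1\geq\|u-u'\|_1$. Along a segment with velocity $v$, the $\gamma$-th column of $c(u)$ is continuous. Where $u_\gamma\neq0$ it is locally Lipschitz, and its derivative has norm at most
\[
|v_\gamma|+2\eta|u_\gamma|\Bigl(\frac{\|v\|_1}{\|u\|_1}+\frac{|v_\gamma|}{|u_\gamma|}\Bigr).
\]
Integrating and summing over $\gamma$, we get $\|c(u)-c(u')\|_1\leq(1+4\eta)\|u-u'\|_1$. Therefore $u\mapsto Sc(u)$ is the required embedding.
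\end{proof}

\section{Remarks and open questions}\label{sec: questions}

Every Banach space of density at most $\kappa$ is a linear quotient of $\ell_1(\kappa)$. By Theorem~\ref{thm: main}, it is therefore a Lipschitz quotient (see \cite[Chapter~11]{BL}) of the weakly compactly generated space $L(\kappa)$. For example, $\ell_\infty$ is a Lipschitz quotient of $L_1([0,1]^{\mathfrak c})$.

Next we explain why a Lipschitz section of a quotient map $Q\colon X\to X/Y$, as used in \cite{AL} and \cite{GK}, cannot give our examples. Suppose that $X$ contains $\ell_1(\omega_1)$. Either $Q$ is an isomorphism on the span of all but countably many basis vectors, or for each $\e>0$ there are $\omega_1$ disjointly supported normalized blocks within distance $\e$ of $Y$. So $X/Y$ or $Y$ contains $\ell_1(\omega_1)$. Conversely, a copy of $\ell_1(\omega_1)$ in $X/Y$ lifts to $X$. Applying this also to $Y\oplus X/Y$, we see that this space contains $\ell_1(\omega_1)$ if and only if $X$ does.

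Theorems~\ref{thm: L1 octahedral} and~\ref{thm: embedding} suggest the following form of \cite[Question~6.2]{CLL}.

\begin{ques}
Is every $\kappa$-octahedral Banach space Lipschitz isomorphic to a Banach space containing $\ell_1(\kappa^+)$?
\end{ques}

Corollary~\ref{cor: all L1} does not complete the Lipschitz classification of $L_1$-spaces. We do not know whether the Maharam type plays a role in it.

\begin{ques}
Is $L_1([0,1]^{\omega_1})$ Lipschitz isomorphic to $\ell_1(\omega_1;L_1[0,1])$?
\end{ques}

Finally, our construction spreads a vector of $\ell_1(\kappa)$ over countably many rows, whose norms have to add up. It thus needs a copy of $\ell_1$ to start from, and gives no information on the countable case recorded in \cite{GLZ}.

\begin{ques}
If a Banach space is Lipschitz isomorphic to a space containing $\ell_1$, must it contain $\ell_1$?
\end{ques}

\begin{thebibliography}{99}

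\bibitem{AL} I.~Aharoni and J.~Lindenstrauss, \emph{Uniform equivalence between Banach spaces}, Bull. Amer. Math. Soc. \textbf{84} (1978), 281--283.

\bibitem{AMR} A.~Avil\'es, G.~Mart\'inez-Cervantes and A.~Rueda Zoca, \emph{A renorming characterization of Banach spaces containing $\ell_1(\kappa)$}, Publ. Mat. \textbf{67} (2023); arXiv:2104.13858.

\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol.~1}, Amer. Math. Soc., Providence, 2000.

\bibitem{CLL} S.~Ciaci, J.~Langemets and A.~Lissitsin, \emph{A characterization of Banach spaces containing $\ell_1(\kappa)$ via ball-covering properties}, arXiv:2102.13525 (numbering as in the preprint).

\bibitem{FHHMZ} M.~Fabian, P.~Habala, P.~H\'ajek, V.~Montesinos and V.~Zizler, \emph{Banach Space Theory}, Springer, New York, 2011.

\bibitem{G} G.~Godefroy, \emph{Metric characterization of first Baire class linear forms and octahedral norms}, Studia Math. \textbf{95} (1989), 1--15.

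\bibitem{GK} G.~Godefroy and N.~J.~Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{GLZ} G.~Godefroy, G.~Lancien and V.~Zizler, \emph{The non-linear geometry of Banach spaces after Nigel Kalton}, Rocky Mountain J. Math. \textbf{44} (2014); arXiv:1207.2958.

\bibitem{IP} D.~J.~Ives and D.~Preiss, \emph{Not too well differentiable Lipschitz isomorphisms}, Israel J. Math. \textbf{115} (2000), 343--353.

\bibitem{L} H.~E.~Lacey, \emph{The Isometric Theory of Classical Banach Spaces}, Springer, New York, 1974.

\bibitem{O1} OpenAI, \emph{Lipschitz equivalent separable Banach spaces need not be linearly isomorphic}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{O2} OpenAI, \emph{Bi-Lipschitz absorption of $c_0$ without a linear copy of $c_0$}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{R} M.~Ribe, \emph{Existence of separable uniformly homeomorphic nonisomorphic Banach spaces}, Israel J. Math. \textbf{48} (1984), 139--147.

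\bibitem{T} R.~Tanaka, \emph{Nonisomorphic separable Banach spaces at Lipschitz distance one}, arXiv:2611.06493.

\end{thebibliography}

\end{document}
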